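# Energy growth for all solutions of completely resonant forced wave equations on the three-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit defocusing, completely resonant wave equations on $\mathbb S^3$, with an arbitrarily small analytic time-periodic forcing of the cubic term, for which the energy of *every* nonzero solution tends to infinity at least as fast as a power of $|t|$. Zero is thus the only periodic, quasi-periodic or bounded solution, although all solutions of the linearized equation are periodic. The forcing may be rotating (Case A) or not (Case B).

*Keywords:* Nonlinear wave equation, Unbounded solutions, Kazdan–Warner identity, Adiabatic invariants, Infinite dimensional Hamiltonian systems.

*MSC:* 35L71, 35B40, 37K55.

## 1. Introduction

We determine whether solutions can remain bounded for completely resonant forced wave equations of the form

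$$u_{tt}-\Delta u+u+a(t,x)\,u^3=0,\qquad x\in\mathbb S^3\subset\mathbb R^4, \tag{1.1}$$

where $a$ is smooth, positive and $2\pi$-periodic in time. The eigenvalues of $1-\Delta$ are $1,4,9,\dots$, so all solutions of the linearized equation, which we call *free waves*, are $2\pi$-periodic. The model forcing is $a=1+\phi$, with

$$\phi(t,x):=\alpha x_1\cos t+\beta x_2\sin t,\qquad 0\le\beta\le\alpha,\quad \alpha>0, \tag{1.2}$$

and $\alpha<1$ as small as we like. Two cases arise:

- A) $\alpha=\beta$: the forcing rotates rigidly;
- B) $\alpha>\beta$: this includes the standing forcing $1+\alpha x_1\cos t$.

In both cases we prove that no solution other than $u=0$ is bounded.

The theory of completely resonant wave equations has been mainly a theory of existence of recurrent motions. It starts with Rabinowitz's forced vibrations [Ra]. Cantor families of periodic solutions of autonomous strings were found in [GMP], [BB], and periodic solutions of (1.1) with $a\equiv1$ in [CS], [BLS]. Berti and Procesi [BP] constructed small quasi-periodic solutions of $v_{tt}-v_{xx}+a(\omega_1t)v^{2d-1}+\dots=0$ on the circle. When the forcing is in resonance with the linear frequencies, their only condition on the leading coefficient is that it does not vanish.

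For the corresponding oscillator much more is known. In answer to Littlewood's boundedness problem, *all* solutions of $\ddot u+u+a(t)u^3=0$ are bounded when $a$ is smooth, positive and periodic [Mo], [DZ], [LL]. It is natural to ask how much of this picture is common to all forced defocusing wave equations. For (1.1) we show that none of it need survive.

The existence of unbounded orbits of Hamiltonian PDEs on compact manifolds is a problem posed by Bourgain [Bo]. Large finite growth was obtained in [CKSTT]. Unbounded orbits were found for the cubic Schrödinger equation on $\mathbb R\times\mathbb T^2$ [HPTV], and for generic data of the Szegő equation [GG]. Very recently Chen constructed them for the half-wave equation on $\mathbb T$ and the cubic Schrödinger equation on $\mathbb T^2$ [C1], [C2]. All these equations also have many bounded orbits.

Growth can also be produced by a resonance in the *linear* part of the equation, see [Ma], [GPT]. We know of no earlier nonlinear wave equation on a compact manifold, linearly stable at the origin, all of whose nonzero solutions are unbounded.

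### 1.1. Main results

By a solution we mean a real solution with $(u,u_t)\in C(\mathbb R;H^1\times L^2)$. There is exactly one for each initial datum. Its energy is

$$E(t):=\int_{\mathbb S^3}e\,dx,\qquad e:=\tfrac12\big(u_t^2+|\nabla u|^2+u^2\big)+\tfrac14au^4 .$$

With $\phi$ as in (1.2), set

$$K:=\phi_t\,\partial_t+\nabla\phi,\qquad w:=K\phi=\phi_t^2+|\nabla\phi|^2 .$$

Our assumption on the forcing is the following.

- **(H)** There are $c,C>0$ such that $Ka\ge c\,w$ and $a_t^2\le C\,w$.

It holds for $a=A(\phi)$ whenever $A$ is smooth and $A,A'>0$ on $[-\alpha,\alpha]$. In particular it holds for $a=1+\phi$ with $\alpha<1$.

**Theorem A.** *Let $\alpha=\beta$ and $a=A(\phi)$ with $A$ as above. For every nonzero solution of (1.1) there are $c,C>0$ such that, for all large $|t|$,*

$$c\,\frac{|t|^{1/3}}{(\log|t|)^{4}}\le E(t)\le C|t| .$$

*Moreover $\max_{0\le\pm t\le T}E(t)\ge c\,T^{1/2}(\log T)^{-3}$ for large $T$, while $\sup_t\|u(t)\|_{L^4}<\infty$.*

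The potential energy stays bounded, so the energy supplied by the forcing goes to higher and higher frequencies. When the forcing does not rotate we lose a conservation law, but all solutions still escape.

**Theorem B.** *Let $\alpha>\beta$ and assume* (H). *For every nonzero solution of (1.1) and every $\varepsilon>0$,*

$$E(t)\ge|t|^{\frac14-\varepsilon}\quad\text{for all large }|t|,\qquad \max_{0\le\pm t\le T}E(t)\ge T^{\frac12-\varepsilon}\quad\text{for all large }T .$$

No smallness, symmetry or genericity is asked of the data. By Poincaré recurrence, the Dirac mass at $0$ is the only probability measure on $H^1\times L^2$ invariant under the period map. A time translation and an isometry reduce any nonzero function

$$\psi(t,x)=(b\cdot x)\cos t+(b'\cdot x)\sin t,\qquad b,b'\in\mathbb R^4, \tag{1.3}$$

to the form (1.2). The two theorems therefore cover every positive nonconstant $a=1+\psi$.

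The mechanism is geometric. The conformal Killing fields of the Lorentzian cylinder $\mathbb R\times\mathbb S^3$ are

$$X=c_0\partial_t+Z+\psi_t\,\partial_t+\nabla\psi, \tag{1.4}$$

with $c_0\in\mathbb R$, $Z$ an infinitesimal rotation of $\mathbb S^3$, and $\psi$ as in (1.3).

**Theorem C.** *Let $a$ be real analytic, and suppose that $Xa\ge0$, $Xa\not\equiv0$ for some field (1.4). There is $\kappa>0$ such that every nonzero solution of (1.1) satisfies $\max_{0\le\pm t\le T}E(t)\ge T^\kappa$ for all large $T$.*

**Remark 1 (A string).** Let $a=1+\alpha x_1\cos t$, $x_1=\cos r$ and $u=W(t,r)/\sin r$. Theorem B applies to all nonzero finite energy solutions of

$$W_{tt}-W_{rr}+\frac{1+\alpha\cos t\cos r}{\sin^2r}\,W^3=0,\qquad W(t,0)=W(t,\pi)=0 .$$

**Remark 2 (An autonomous equation).** Let $L:=x_1\partial_2-x_2\partial_1$. In Case A, $\tilde u(t,x):=u(t,e^{tL}x)$ solves

$$(\partial_t-L)^2\tilde u-\Delta\tilde u+\tilde u+A(\alpha x_1)\,\tilde u^3=0 .$$

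This is an autonomous Hamiltonian equation whose conserved Hamiltonian (3.1) is positive. By Theorem A, $\|\tilde u(t)\|_{H^1}\to\infty$ polynomially for every nonzero solution.

**Remark 3 (On the hypotheses).** Some condition on $a$ is needed. If the forcing of Theorem A rotates with angular velocity $|\omega|<1$, then $E+\omega\int u_tLu\ge(1-|\omega|)E$ is conserved and all solutions are bounded.

On the other hand, let $0<\beta<\alpha<1$. Then $\phi$ has eight critical points per period, all nondegenerate, and $w$ is comparable to the squared distance from them. Hence (H) holds for $a=1+\phi+g$ whenever $g$ is $C^2$-small and $dg$ vanishes at these points. This is an open set in a space of finite codimension. For the trapped Gross–Pitaevskii equation we obtain an open set of forcings depending on time only (Proposition 5.1).

We do not claim that the exponents in the lower bounds are sharp.

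The proofs have three ingredients.

The first is a monotone quantity: the conformal charge of $X$ has derivative $\frac14\int(Xa)u^4$. This is the Lorentzian counterpart of the Kazdan–Warner obstruction to prescribing curvature [KW], [BE], and it comes from the conformal multipliers of Morawetz [Mw].

Monotonicity alone allows $u$ to tend to zero in $L^4$. The second ingredient excludes this. For small solutions, the space-time $L^4$ norm over a period keeps its order of magnitude for exponentially long times, *however large the energy is*. Exponentially accurate averaging goes back to [Ne], [BG], and to [BN] for resonant wave equations. We use the discrete averaging of Gelfreich and Vieiro [GV]. The point here is to run it in the $L^4$ norm, which is far weaker than the energy norm.

Finally, $u$ could concentrate where $Ka$ vanishes, and we must estimate what this costs in energy. In Case A we use an anisotropic Sobolev inequality. In Case B we use the local smoothing estimate of [BD], [BHS].

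Section 2 contains the first two ingredients. Theorems A, B and C are proved in Sections 3, 4 and 5. Two proofs are postponed to the Appendix.

## 2. The monotone charge and the adiabatic invariant

Since $H^1\subset L^6$, the map $u\mapsto au^3$ is locally Lipschitz from $H^1$ to $L^2$. Local solutions satisfy

$$\dot E=\tfrac14\int a_tu^4, \tag{2.1}$$

so they are global by Gronwall's lemma. Smooth data give smooth solutions, and solutions depend continuously on the data in $H^1\times L^2$. It is therefore enough to check identities such as (2.1) for smooth solutions.

The reflection $(t,x_2)\mapsto(-t,-x_2)$ preserves $\phi$, $K$ and the class (1.4). Hence it preserves the hypotheses of the three theorems, and we only consider positive times. We put

$$\bar E(T):=\max_{0\le t\le T}E(t).$$

In the lemmas, constants do not depend on the solution. Elsewhere they may.

### 2.1. The Kazdan–Warner identity

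**Lemma 2.1.** *For $X$ as in (1.4) let*

$$Q_X:=\int_{\mathbb S^3}(c_0+\psi_t)\,e+u_t\big(Zu+\nabla\psi\cdot\nabla u-\psi u\big)+\tfrac12\psi_tu^2 .$$

*Along any solution, $|Q_X|\le CE$ and $\dot Q_X=\frac14\int(Xa)\,u^4$.*

*Proof.* See the Appendix. ∎

If $Xa\ge0$, it follows that

$$0\le q(T):=\int_0^T\!\!\int_{\mathbb S^3}(Xa)\,u^4\le C\big(E(T)+E(0)\big). \tag{2.2}$$

A lower bound for $q(T)$ thus bounds the energy from below at the time $T$ itself.

### 2.2. Solutions cannot decay in $L^4$

In this subsection $a$ is any smooth, positive, $2\pi$-periodic coefficient. Let

$$h_n:=\int_{2\pi n}^{2\pi(n+1)}\!\!\int_{\mathbb S^3}u^4 .$$

**Proposition 2.1.** *For every nonzero solution there is $c>0$ such that $h_n\ge c\,(\log(n+2))^{-2}$ for all $n\ge0$. In particular, for large $T$,*

$$\int_0^T\!\!\int_{\mathbb S^3}u^4\ge\frac{c\,T}{(\log T)^2}. \tag{2.3}$$

Let $\Lambda:=\sqrt{1-\Delta}$. We use the Strichartz estimate on a compact three-dimensional manifold [Ka], [MSS]. If $I$ is an interval of length at most $2\pi$, $t_0\in I$ and $y_{tt}+\Lambda^2y=F$, then

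$$\|y\|_{L^4(I\times\mathbb S^3)}\le C\big(\|y(t_0)\|_{H^{1/2}}+\|y_t(t_0)\|_{H^{-1/2}}+\|F\|_{L^{4/3}(I\times\mathbb S^3)}\big). \tag{2.4}$$

We write $\|\cdot\|_I$ for the norm of $L^4(I\times\mathbb S^3)$, and omit the subscript when $I=[0,2\pi]$.

**Lemma 2.2.** *There is $\rho_0>0$ with the following property. Let $I$ and $t_0$ be as above, let $u$ be a solution, and let $v$ be the free wave with the same Cauchy data at $t_0$. If $\min(\|u\|_I,\|v\|_I)\le\rho_0$, then $\frac12\|v\|_I\le\|u\|_I\le2\|v\|_I$.*

*Proof.* By (2.4), $\|u-v\|_{I'}\le C\|u\|_{I'}^3$ on every subinterval $I'\ni t_0$. Choose $\rho_0$ with $4C\rho_0^2\le\frac14$. Then $\|u\|_{I'}\le2\rho_0$ implies $\|u-v\|_{I'}\le\frac14\|u\|_{I'}$. This settles the case $\|u\|_I\le\rho_0$.

If $\|v\|_I\le\rho_0$, the same inequality improves $\|u\|_{I'}\le2\rho_0$ to $\|u\|_{I'}\le\frac43\rho_0$. Enlarging $I'$ continuously from $\{t_0\}$ to $I$ gives $\|u\|_I\le2\rho_0$, and we conclude as before. ∎

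We now write the period map as a map of $L^4(D)$, where $D:=[0,2\pi]\times\mathbb S^3$. Let $\langle F,v\rangle:=\int_DFv$, extended bilinearly to complex functions, and

$$RF(t):=\int_0^t\frac{\sin((t-s)\Lambda)}{\Lambda}F(s)\,ds,\qquad JF(t):=\int_0^{2\pi}\frac{\sin((t-s)\Lambda)}{\Lambda}F(s)\,ds .$$

By (2.4), $R:L^{4/3}(D)\to L^4(D)$ is bounded. If $R^*$ denotes its transpose, then $J=R-R^*$. Hence $J$ is bounded too, and

$$\langle F_1,JF_2\rangle=-\langle F_2,JF_1\rangle. \tag{2.5}$$

Let $u_n(t):=u(t+2\pi n)$, and let $v_n$ be the free wave with the Cauchy data of $u_n$ at $t=0$. Since $a$ and all free waves are $2\pi$-periodic, Duhamel's formula gives, on $D$,

$$u_n=v_n-R(au_n^3),\qquad v_{n+1}=v_n-J(au_n^3).$$

For $v$ in a small ball of complex $L^4(D)$, the contraction mapping theorem gives a unique small solution $U(v)$ of $U=v-R(aU^3)$. The map $U$ is holomorphic, odd and real for real $v$, and $U(v)=v+O(\|v\|^3)$. Define

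$$f(v):=-a\,U(v)^3\in L^{4/3}(D),\qquad \Phi(v):=v+Jf(v).$$

By Lemma 2.2, if $\|v_n\|$ is small then $u_n=U(v_n)$ and $v_{n+1}=\Phi(v_n)$.

**Lemma 2.3 (Adiabatic invariance).** *There are $\rho_1,c,M>0$ such that every real $v\in L^4(D)$ with $0<\|v\|=\rho\le\rho_1$ satisfies*

$$\|\Phi^n(v)\|\le M\rho\qquad\text{for }\ 0\le n\le e^{c/\rho^2}.$$

*Proof.* See the Appendix. ∎

*Proof of Proposition 2.1.* By uniqueness, all the $h_n$ are positive. Lemmas 2.2 and 2.3 give $h_*,c,C>0$ such that

$$h_n\le h_*\ \Longrightarrow\ h_{n+j}\le Ch_n\quad\text{for }0\le j\le\exp\big(c\,h_n^{-1/2}\big).$$

The function $u(-t,x)$ solves (1.1) with coefficient $a(-t,x)$. After adjusting the constants, the same statement therefore holds with $h_{n-j}$ in place of $h_{n+j}$. Take $j=n\ge2$. Then either $h_n>h_*$, or $h_n\ge h_0/C$, or $n>\exp(c\,h_n^{-1/2})$. In each case the claimed bound follows. ∎

## 3. Case A: $\alpha=\beta$

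In this section and the next, $q$ is defined by (2.2) with $X=K$.

### 3.1. The conserved quantity

Here $\phi_t+L\phi=0$, so $(\partial_t+L)a=0$. By Lemma 2.1,

$$G:=E+\int u_tLu=\int\tfrac12(u_t+Lu)^2+\tfrac12\big(|\nabla u|^2-(Lu)^2\big)+\tfrac12u^2+\tfrac14au^4 \tag{3.1}$$

is conserved. Since $|L|\le1$, every term is nonnegative. Thus $\int u^4\le CG$, and (2.1) gives $E(t)\le E(0)+CG|t|$. These are the upper bounds of Theorem A.

Let $y:=(x_3,x_4)$. We have $|\nabla\phi|^2=\alpha^2-\phi^2$ and $\phi^2\le\alpha^2(x_1^2+x_2^2)$. Therefore

$$Ka\ge c\,w\ge c\,\alpha^2|y|^2. \tag{3.2}$$

Near the circle $y=0$, the quantity $G$ controls the two transverse derivatives of $u$. This limits concentration there.

**Lemma 3.1.** *For $0<\lambda\le\frac14$ and every $t$,*

$$\int_{|y|<\lambda}u(t)^4\le C\lambda\,E(t)^{1/2}G^{3/2}.$$

*Proof.* Use the coordinates $x=(\sqrt{1-|y|^2}\cos\vartheta,\sqrt{1-|y|^2}\sin\vartheta,y)$. Then $L=\partial_\vartheta$, the volume element is $d\vartheta\,dy$, and

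$$|\nabla u|^2=\frac{u_\vartheta^2}{1-|y|^2}+|\nabla_yu|^2-(y\cdot\nabla_yu)^2 .$$

So $|\nabla u|^2-(Lu)^2\ge\frac34|\nabla_yu|^2$ for $|y|\le\frac12$.

Let $F:=\chi(y)u$, where $\chi$ is smooth, equal to $1$ for $|y|\le\frac14$ and supported in $|y|<\frac12$. Put $\Gamma:=(1-\partial_\vartheta^2)^{1/2}$. On $\mathbb T\times\mathbb R^2$,

$$\|\nabla_yF\|_{L^2}^2\le CG,\qquad\|\Gamma F\|_{L^2}^2\le CE .$$

Apply in turn the embedding $H^{1/4}(\mathbb T)\subset L^4$, Minkowski's inequality, the embedding $\dot H^{3/4}(\mathbb R^2)\subset L^8$, and Hölder's inequality on the Fourier side:

$$\|F\|_{L^8_yL^4_\vartheta}\le C\|\Gamma^{1/4}F\|_{L^2_\vartheta L^8_y}\le C\big\||\nabla_y|^{3/4}\Gamma^{1/4}F\big\|_{L^2}\le C\|\Gamma F\|_{L^2}^{1/4}\|\nabla_yF\|_{L^2}^{3/4}.$$

By Cauchy–Schwarz in $y$, $\int_{|y|<\lambda}F^4\le\sqrt\pi\,\lambda\,\|F\|^4_{L^8_yL^4_\vartheta}$, and the lemma follows. ∎

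### 3.2. Growth of the energy

*Proof of Theorem A.* Let $T$ be large and $\bar E=\bar E(T)\ge E(0)>0$. Split the integral in (2.3) at $|y|=\lambda$. By Lemma 3.1 and (3.2),

$$\frac{c\,T}{(\log T)^2}\le C\lambda\,T\bar E^{1/2}+C\lambda^{-2}q(T).$$

Choose $\lambda=c'\bar E^{-1/2}(\log T)^{-2}$, with $c'$ so small that the first term on the right is at most half of the left side. We obtain

$$q(T)\,\bar E(T)\ge c\,T(\log T)^{-6}. \tag{3.3}$$

By (2.2), $q\le C\bar E$. Hence $\bar E(T)\ge c\,T^{1/2}(\log T)^{-3}$.

It remains to bound $E(T)$ itself. We have $a_t^2\le C\,Ka$ and $\int u^4\le CG$. So (2.1) and Cauchy–Schwarz give

$$\bar E(T)\le E(0)+\tfrac14\int_0^T\!\!\int|a_t|u^4\le E(0)+C\sqrt{T\,q(T)} .$$

Since $\bar E(T)\to\infty$, the term $E(0)$ can be absorbed for large $T$. Inserting the result in (3.3) gives $q(T)^{3/2}\ge c\,T^{1/2}(\log T)^{-6}$, that is,

$$q(T)\ge c\,T^{1/3}(\log T)^{-4}.$$

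By (2.2), $E(T)$ obeys the same lower bound for large $T$. ∎

## 4. Case B: $\alpha>\beta$

Now $Ka$ can vanish only at isolated times. To see this, write $\phi=p(t)\cdot x$ with $p=(\alpha\cos t,\beta\sin t,0,0)$. Split $p$ and $\dot p$ into their components normal and tangent to the sphere at $x$. This gives

$$\tfrac12(\beta^2-\alpha^2)\sin2t=p\cdot\dot p=\phi\,\phi_t+\nabla\phi\cdot\nabla\phi_t .$$

The right side is at most $C\sqrt w$ in modulus, so

$$w\ge c\sin^22t. \tag{4.1}$$

In particular $Ka\ge c>0$ on $I\times\mathbb S^3$, where from now on $I:=[\pi/8,3\pi/8]$.

### 4.1. Free waves observed on a time interval

We use the local smoothing theorem of Beltran, Hickman and Sogge [BHS, Theorem 1.2], in dimension $3$ with exponent $4$. It applies to $e^{\pm it\Lambda}$, which has the same canonical relation as the wave group, and gives

$$\|e^{\pm it\Lambda}g\|_{L^4(D)}\le C_s\|\Lambda^sg\|_{L^4(\mathbb S^3)}\qquad\text{for every }s>\tfrac14. \tag{4.2}$$

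**Lemma 4.1.** *Let $0<\mu<\frac23$. Every free wave $v$, with $\mathcal E:=\|\Lambda v\|_{L^2}^2+\|v_t\|_{L^2}^2$, satisfies*

$$\|v\|\le C_\mu\,\|v\|_I^{\mu}\ \mathcal E^{(1-\mu)/2}.$$

*Proof.* Let $1=\sum_NP_N$, $N=1,2,4,\dots$, be a smooth dyadic decomposition in $\Lambda$. On $L^4(\mathbb S^3)$ the operator $\Lambda^sP_N$ has norm $O(N^s)$, for each real $s$ [BGT, §2].

Put $\sigma:=\|v\|_I$. Then $\|P_Nv\|_I\le C\sigma$, and

$$\|\partial_t^2P_Nv\|_I=\|\Lambda^2P_Nv\|_I\le CN^2\sigma .$$

For $N\ge1$ we have the interpolation inequality $\|g'\|_{L^4(I)}\le C(N\|g\|_{L^4(I)}+N^{-1}\|g''\|_{L^4(I)})$. It gives $\|\partial_tP_Nv\|_I\le CN\sigma$. Hence there is $t_N\in I$ with

$$\|P_Nv(t_N)\|_{L^4}+N^{-1}\|\partial_tP_Nv(t_N)\|_{L^4}\le C\sigma .$$

Apply (4.2) starting from the time $t_N$. By periodicity this gives $\|P_Nv\|\le CN^s\sigma$. On the other hand, (2.4) gives $\|P_Nv\|\le CN^{-1/2}\mathcal E^{1/2}$. Therefore

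$$\|P_Nv\|\le CN^{s\mu-(1-\mu)/2}\,\sigma^\mu\,\mathcal E^{(1-\mu)/2}.$$

Since $\mu<\frac23$, we can choose $s>\frac14$ so that the exponent of $N$ is negative. Then we sum over $N$. ∎

### 4.2. Growth of the energy

*Proof of Theorem B.* Fix $\nu>1$ and set $\mu:=2/(\nu+2)<\frac23$. Let $T$ be large and $\bar E=\bar E(T)$.

**Step 1:** *Lower bound for $q$.* For $n\ge0$ with $2\pi(n+1)\le T$, put $\sigma_n:=\|u_n\|_I$. We claim that

$$\sigma_n^4\ge c\,(\log T)^{-\nu-2}\,\bar E^{-\nu}, \tag{4.3}$$

with $c$ independent of $n$ and $T$. This is clear if $\sigma_n>\rho_0$, because $\bar E\ge E(0)>0$.

Otherwise, let $v$ be the free wave with the Cauchy data of $u_n$ at $t=\pi/4$. Its energy satisfies $\mathcal E\le2\bar E$. Lemma 2.2 on $I$ gives $\|v\|_I\le2\sigma_n$. Lemma 2.2 on $[0,2\pi]$ gives $\|v\|\ge\min(\rho_0,\frac12h_n^{1/4})$. By Proposition 2.1 and Lemma 4.1,

$$c\,(\log T)^{-1/2}\le\|v\|\le C\sigma_n^\mu\,\bar E^{(1-\mu)/2}.$$

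Raising this to the power $4/\mu$ proves (4.3).

Since $Ka\ge c$ on $I\times\mathbb S^3$, summing (4.3) over $n$ yields

$$q(T)\,\bar E(T)^\nu\ge c\,T(\log T)^{-\nu-2}. \tag{4.4}$$

We have $q\le C\bar E$, and $\nu$ is arbitrarily close to $1$. Hence $\bar E(T)\ge T^{1/2-\varepsilon}$ for large $T$.

**Step 2:** *Upper bound for $\bar E$ in terms of $q$.* Let $\lambda>0$. Where $w>\lambda^2$, hypothesis (H) gives $|a_t|\le C\sqrt w\le C\lambda^{-1}Ka$. Where $w\le\lambda^2$, it gives $|a_t|\le C\lambda$.

By (4.1), the second case occurs only at times with $|\sin2t|\le C\lambda$. These times have measure at most $C\lambda T$ in $[0,T]$. Since $\int u^4\le C\bar E$, identity (2.1) gives

$$\bar E\le E(0)+C\lambda^2T\bar E+C\lambda^{-1}q(T).$$

The choice $\lambda=(2CT)^{-1/2}$ yields

$$\bar E(T)\le2E(0)+C\sqrt T\,q(T). \tag{4.5}$$

**Step 3:** *Conclusion.* For large $T$ the term $2E(0)$ can be absorbed. Then (4.4) and (4.5) give

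$$q(T)^{1+\nu}\ge c\,T^{1-\nu/2}(\log T)^{-\nu-2}.$$

As $\nu\downarrow1$, the exponent $(1-\nu/2)/(1+\nu)$ tends to $\frac14$. The theorem follows from (2.2). ∎

## 5. Other forcing terms

*Proof of Theorem C.* The function $Xa$ is analytic and not identically zero on the compact connected manifold $\mathbb T\times\mathbb S^3$. Near each point, some directional derivative of finite order does not vanish. The one-dimensional sublevel set estimate therefore gives $\tau>0$ such that

$$|\{(t,x)\in D:\ Xa<s\}|\le Cs^\tau\qquad\text{for }0<s<1 .$$

By Hölder's inequality and $H^1\subset L^6$, the integral of $u_n^4$ over this set is at most $Cs^{\tau/3}\bar E(T)^2$, provided $2\pi(n+1)\le T$. For large $T\in2\pi\mathbb N$, (2.2) and (2.3) then give

$$\frac{c\,T}{(\log T)^2}\le CTs^{\tau/3}\bar E(T)^2+Cs^{-1}\bar E(T).$$

Take $s=T^{-1/2}$. Since $\bar E$ is nondecreasing, the theorem holds for any $\kappa<\min(\tau/12,\,1/2)$. ∎

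The same mechanism operates in another completely resonant, conformally invariant equation:

$$i\Psi_t=-\tfrac12\Delta\Psi+\tfrac12|x|^2\Psi+a(t)|\Psi|^2\Psi,\qquad x\in\mathbb R^2. \tag{5.1}$$

Here the forcing may depend on time only, and mass conservation replaces Proposition 2.1. Resonant growth of the width of the solution was predicted in [ABG] from a reduced ordinary differential equation.

Let $a\in C^2$ be positive and periodic. As for constant $a$ [Ca, Ch. 9], equation (5.1) is globally well posed in $\Sigma:=\{\Psi\in H^1:|x|\Psi\in L^2\}$, and the mass $\mathcal M:=\int|\Psi|^2$ is conserved. The quantities

$$E:=\tfrac12\int|\nabla\Psi|^2+|x|^2|\Psi|^2+a|\Psi|^4,\qquad V:=\int|x|^2|\Psi|^2$$

satisfy the usual energy and virial identities $\dot E=\frac12\dot a\int|\Psi|^4$ and $\ddot V=4E-4V$. Also $V+|\dot V|\le CE$.

**Proposition 5.1.** *Let $a\in C^2(\mathbb R/\pi\mathbb Z)$ be positive, nonconstant, and monotone on each of two complementary arcs. Every nonzero solution of (5.1) in $\Sigma$ satisfies $E(t)\ge c|t|^{1/4}$ for large $|t|$.*

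*Proof.* By time reversal it suffices to consider $t>0$. Let $t_1,t_2$ be the endpoints of the arcs. Put $k:=\pm\sin(t-t_1)\sin(t-t_2)$, with the sign chosen so that $k\dot a\ge0$. Then $k'''=-4k'$ and $|\dot a|\le C|k|$. Therefore

$$\frac d{dt}\Big(kE-\tfrac14k'\dot V+\tfrac14k''V\Big)=\tfrac12k\dot a\int|\Psi|^4 .$$

So $q(T):=\int_0^Tk\dot a\int|\Psi|^4$ is at most $C(E(T)+E(0))$, as in (2.2).

For every $r>0$ we have $\mathcal M\le\sqrt\pi\,r\|\Psi\|_{L^4}^2+V/r^2$. Taking $r^2=2V/\mathcal M$ gives $\int|\Psi|^4\ge\mathcal M^3/(8\pi V)$. Hence $q(T)\bar E(T)\ge cT$ for large $T$, and in particular $\bar E(T)\to\infty$.

Splitting the time integral of $\dot E$ at $|k|=\lambda$ gives (4.5), exactly as in Section 4. Thus $q(T)^2\ge c\sqrt T$, which proves the claim. ∎

## 6. Appendix

*Proof of Lemma 2.1.* The bound $|Q_X|\le CE$ is immediate. By linearity in $X$ we may treat the three parts of (1.4) separately. For $\partial_t$ the identity is (2.1). A rotation field $Z$ is divergence free and commutes with $\Delta$, so

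$$\frac d{dt}\int u_tZu=\int(\Delta u-u-au^3)Zu=\tfrac14\int(Za)u^4 .$$

For the last part, note that $\psi_{tt}=-\psi$ and that the Hessian of $\psi$ on $\mathbb S^3$ is $-\psi$ times the metric. In particular $\Delta\psi=-3\psi$. Use $e_t=\operatorname{div}(u_t\nabla u)+\frac14a_tu^4$ and integrate by parts:

$$\frac d{dt}\int\psi_te=\int-\psi\Big(\tfrac12u_t^2+\tfrac12|\nabla u|^2+\tfrac12u^2+\tfrac14au^4\Big)-u_t\nabla\psi_t\cdot\nabla u+\tfrac14\psi_ta_tu^4,$$

$$\frac d{dt}\int u_t\nabla\psi\cdot\nabla u=\int\psi\Big(\tfrac32u_t^2-\tfrac12|\nabla u|^2-\tfrac32u^2-\tfrac34au^4\Big)+u_t\nabla\psi_t\cdot\nabla u+\tfrac14(\nabla\psi\cdot\nabla a)u^4,$$

$$\frac d{dt}\int\Big(\tfrac12\psi_tu^2-\psi uu_t\Big)=\int\psi\big(-u_t^2+|\nabla u|^2+2u^2+au^4\big).$$

The three lines add up to $\frac14\int(\psi_ta_t+\nabla\psi\cdot\nabla a)u^4$. ∎

*Proof of Lemma 2.3.* Primes denote differentials with respect to $v$, and $\xi,\eta\in L^4(D)$.

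**Step 1:** *The iterates of $\Phi$ are symplectic.* For a holomorphic germ $g:L^4(D)\to L^{4/3}(D)$ at $0$, set

$$\Omega[g](\xi,\eta):=\langle g'\xi,\eta\rangle-\langle g'\eta,\xi\rangle+\langle g'\xi,Jg'\eta\rangle .$$

We have $U'\xi=\xi+Rf'\xi$ and $f'\xi=-3aU^2\,U'\xi$. Thus $\langle f'\xi,\eta+Rf'\eta\rangle=-3\int_DaU^2\,U'\xi\,U'\eta$ is symmetric in $\xi,\eta$. Since $J=R-R^*$, this says that $\Omega[f]=0$.

Let $f_n:=\sum_{j=0}^{n-1}f\circ\Phi^j$, so that $\Phi^n=\mathrm{id}+Jf_n$ and

$$f_{n+1}=f_n+f\circ\Phi^n=f+f_n\circ\Phi. \tag{6.1}$$

Put $\tilde\xi:=(\Phi^n)'\xi$ and $\tilde\eta:=(\Phi^n)'\eta$. Expanding with (2.5) and the first equality in (6.1) gives

$$\Omega[f_{n+1}](\xi,\eta)=\Omega[f_n](\xi,\eta)+\Omega[f]\big|_{\Phi^n(v)}(\tilde\xi,\tilde\eta).$$

By induction, $\Omega[f_n]=0$ for all $n$.

**Step 2:** *A formal first integral.* Let $\delta g:=g\circ\Phi-g$. Since $\Phi-\mathrm{id}$ vanishes to order $3$, the operator $\delta$ raises the order of vanishing at $0$ by at least $2$. From $f\circ\Phi^j=(1+\delta)^jf$ we get

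$$f_n=\sum_{k\ge1}\binom nk\delta^{k-1}f,\qquad\delta^{k-1}f=O(\|v\|^{2k+1}).$$

So each Taylor coefficient of $f_n$ is a polynomial in $n$ without constant term. The coefficients of the first power of $n$ form the formal series

$$Y:=\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\delta^{k-1}f .$$

In each degree of homogeneity, $\Omega[f_n]=0$ and the second equality in (6.1) are polynomial identities in $n$. Write $f\circ\Phi^n=f(v+Jf_n)$ and extract the terms linear in $n$. We obtain, as formal series,

$$\langle Y'\xi,\eta\rangle=\langle Y'\eta,\xi\rangle,\qquad Y\circ\Phi=Y+f'JY .$$

By the first identity, the formal series $H(v):=\int_0^1\langle Y(sv),v\rangle\,ds$ satisfies $H'\xi=\langle Y,\xi\rangle$. By the second identity and (2.5),

$$(H\circ\Phi)'\xi=\langle Y+f'JY,\ \xi+Jf'\xi\rangle=\langle Y,\xi\rangle+\Omega[f](JY,\xi)=H'\xi .$$

Hence $H\circ\Phi=H$ as formal series.

**Step 3:** *Truncation.* For $m\ge1$ define the holomorphic germs

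$$Y_m:=\sum_{k=1}^m\frac{(-1)^{k-1}}k\,\delta^{k-1}f,\qquad H_m(v):=\int_0^1\langle Y_m(sv),v\rangle\,ds .$$

The series $H-H_m$ starts in degree at least $2m+4$. By Step 2, $\delta H_m$ therefore vanishes to order at least $2m+4$. Moreover $H_m+\frac14\int_Dav^4$ vanishes to order at least $6$. We now make these two facts quantitative, with constants independent of $m$.

Let $B_s$ be the open ball of radius $s$ in complex $L^4(D)$. Choose $r_*,C_0>0$ such that $f$ is holomorphic on $B_{r_*}$ and

$$\|f(v)\|_{L^{4/3}}+\|Jf(v)\|\le C_0\|v\|^3\qquad\text{on }B_{r_*}.$$

Fix $\gamma>0$ with $2\gamma\le r_*$ and $32C_0\gamma^2\le1$. Put

$$r:=\gamma m^{-1/2},\qquad s_k:=2r-kr/m\quad(0\le k\le m).$$

On $B_{2r}$ we have $4\|Jf(v)\|\le32C_0r^3\le r/m$. Suppose $g$ is bounded and holomorphic on $B_{s_k}$, and let $v\in B_{s_{k+1}}$. Then $z\mapsto g(v+zJf(v))-g(v)$ is holomorphic for $|z|<4$ and vanishes at $z=0$. The Schwarz lemma at $z=1$ gives

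$$\sup_{B_{s_{k+1}}}\|\delta g\|_{L^{4/3}}\le\tfrac12\sup_{B_{s_k}}\|g\|_{L^{4/3}} .$$

Consequently $\|\delta^kf\|_{L^{4/3}}\le2^{-k}\,8C_0r^3$ on $B_r$ for $k\le m$, and $|H_m|\le16C_0r^4$ on $B_r$. Also $\Phi(B_{r/2})\subset B_r$. The Schwarz lemma on complex lines through $0$ now gives, for $v\in B_{r/2}$,

$$\Big|H_m(v)+\tfrac14\int_Dav^4\Big|\le C\,\frac{\|v\|^6}{r^2},\qquad|\delta H_m(v)|\le C\|v\|^4\Big(\frac{2\|v\|}r\Big)^{2m}.$$

Since $a$ is positive, there are $\theta\in(0,\frac14]$, $0<c_1\le C_1$ and $C_2>0$, all independent of $m$, such that for real $v$ with $\|v\|\le\theta r$,

$$c_1\|v\|^4\le-H_m(v)\le C_1\|v\|^4,\qquad|\delta H_m(v)|\le C_2\,4^{-m}\|v\|^4. \tag{6.2}$$

**Step 4:** *Conclusion.* Let $M:=(2C_1/c_1)^{1/4}$. For real $v$ with $\|v\|=\rho$ small, choose

$$m:=\big\lfloor(\theta\gamma/(2M\rho))^2\big\rfloor\ge1,\qquad\text{so that }\ 2M\rho\le\theta r .$$

Suppose that $\|\Phi^j(v)\|\le M\rho$ for all $j<n$, and that $n\le C_14^m/(C_2M^4)$. Then $\|\Phi^n(v)\|\le2M\rho\le\theta r$, and (6.2) gives

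$$c_1\|\Phi^n(v)\|^4\le-H_m(v)+\sum_{j<n}\big|\delta H_m(\Phi^j(v))\big|\le C_1\rho^4+nC_24^{-m}M^4\rho^4\le2C_1\rho^4 .$$

Thus $\|\Phi^n(v)\|\le M\rho$, and the induction continues. For small $\rho$ we have $C_14^m/(C_2M^4)\ge e^{c/\rho^2}$, which proves the lemma. ∎
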